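\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tint}{{\textstyle\int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Chiral deformations of symplectic varieties, symplectic Lie algebroids, and the second Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

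\section{Introduction}

Let $M=\operatorname{Spec}R$ be a smooth connected affine variety over $\C$ with a Poisson bracket. The algebra $JR$ of functions on the arc space of $M$ is the differential algebra freely generated by $R$. It is a Poisson vertex algebra, with $\{f_\lambda g\}=\{f,g\}$ for $f,g\in R$ \cite{Ar}.

A {\em chiral deformation}, or chiral quantization, of $M$ is a topologically free $\C[[\hbar]]$-module $V$ with a vacuum, a translation operator $\partial$ and bilinear products $a_{(n)}b$, such that every $V/\hbar^NV$ is a vertex algebra. It comes with an identification $V/\hbar V=JR$ of commutative vertex algebras, under which
$$
\frac1\hbar\sum_{n\geq0}\frac{\lambda^n}{n!}\,a_{(n)}b=\{a_\lambda b\}+O(\hbar).
$$
Isomorphisms are required to be the identity modulo $\hbar$. The algebra $JR$ is graded by {\em weight}, with $R$ in weight $0$ and $\partial$ of weight $1$. We call $V$ {\em graded} if this grading lifts compatibly to all $V/\hbar^NV$, with $\hbar$ of weight $-1$.

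For star products, existence and classification are understood. They are due to De Wilde and Lecomte, Fedosov, Deligne, and Nest and Tsygan in the symplectic case \cite{DL,F,De,NT}, and to Kontsevich in general \cite{Ko}. The chiral problem was studied by Beilinson and Drinfeld, to first order, and by Tamarkin \cite{BD,Ta}. It has remained open even for symplectic $M$. The known solutions come from special constructions. On a cotangent bundle $T^*X$ there are the chiral differential operators, which exist exactly when $ch_2(X)$ vanishes \cite{GMS,BD}. Other examples are obtained by Hamiltonian reduction \cite{AKM,Ku,AKMo}.

The closest work is that of Butson and Nair \cite{BN}. They develop an order-by-order obstruction theory and show that for affine symplectic $M$ it is governed by de Rham cohomology, with an obstruction in $H^4(M)$. They treat cotangent bundles by comparison with chiral differential operators. To our knowledge the obstruction has not been computed for general $M$. In this paper we compute it, prove that there is no other, and classify all chiral deformations by a characteristic class.

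\begin{theorem}\label{main}
Let $(M,\omega)$ be a smooth affine symplectic variety.
\begin{enumerate}
\item $M$ has a chiral deformation if and only if $c_2(TM)=0$ in $H^4(M,\C)$.
\item Fix a connection on $TM$ preserving $\omega$, with curvature $F$. The isomorphism classes of chiral deformations of $M$ are in bijection with the pairs
$$
\omega_\hbar\in\omega+\hbar\,\Omega^2_M[[\hbar]],\qquad \eta_\hbar\in\Omega^3_M[[\hbar]],
$$
satisfying
$$
d\omega_\hbar=0,\qquad d\eta_\hbar=\tr(F\wedge F),
$$
taken modulo $\hbar\,d\Omega^1_M[[\hbar]]$ and $d\Omega^2_M[[\hbar]]$ respectively.
\end{enumerate}
\end{theorem}

Our method is the one Nest and Tsygan use for star products in \cite{NT}. As there, the construction applies to the Poisson structures defined by symplectic Lie algebroids $E$, which may degenerate. Examples are the following.
\begin{itemize}
\item {\it Poisson structures of constant rank.} Here $E$ is the tangent bundle of the symplectic foliation.
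\item {\it Log symplectic structures.} Here $E$ is the bundle of vector fields tangent to a normal crossing divisor.
\item {\it Triangular $r$-matrices.} Here $E$ is the action algebroid of a Lie algebra with a nondegenerate $2$-cocycle.
\item {\it Poisson surfaces.} Every nonzero Poisson structure on a smooth affine surface is of this kind, however singular its divisor of zeros is (Section \ref{examples}).
\end{itemize}

\begin{theorem}\label{algebroid}
Let $E$ be a symplectic Lie algebroid on a smooth affine variety $M$. If $c_2(E)=0$ in $H^4(M,\C)$, then the associated Poisson structure has a graded chiral deformation.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item Every Poisson structure on a smooth affine surface has a chiral deformation.
\item So does the Poisson structure induced on any smooth affine variety by an action of a finite-dimensional Lie algebra with a triangular $r$-matrix.
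\item The Calogero--Moser space of $n\geq4$ particles has no chiral deformation.
\end{enumerate}
\end{corollary}

The main idea of \cite{NT} is to replace a deformation by its bundle of jets. This bundle is isomorphic to a bundle of Weyl algebras, and the Grothendieck connection becomes a Fedosov connection. The curvature of a lift of this connection to the central extension is then a complete invariant. We do the same with the $\beta\gamma$ vertex algebra in place of the Weyl algebra. Curvatures are now differential forms on the arc space modulo total derivatives.

There is one new phenomenon. The quadratic elements of the $\beta\gamma$ algebra form a current algebra of nonzero level. As a result the curvature of a linear connection fails the Bianchi identity, and the defect is the transgression of $\tr(F\wedge F)$. This computation is made in Section \ref{weyl}. Once the defect is cancelled, Fedosov's recursion works to all orders (Section \ref{fedosov}). Section \ref{classification} shows that, in the symplectic case, every chiral deformation is obtained in this way.

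\begin{remark}
\begin{em}
The Maurer--Cartan equation for zero modes of free fields was proposed as a chiral analogue of Fedosov's equation by S.~Li \cite{Li}. For chiral differential operators, the transgression of $ch_2$ to loop spaces appears in \cite{KV}, and a construction by formal geometry in \cite{GGW}. We make no claim about general Poisson structures or non-affine varieties. For $E\neq TM$ we prove only that the condition of Theorem \ref{algebroid} is sufficient.
\end{em}
\end{remark}

\section{Arc spaces and the chiral Weyl bundle}\label{weyl}

\subsection{Local forms}

Vertex algebras may have odd elements; see \cite{Kac} for the basic identities. We write $ab=a_{(-1)}b$. Derivations are $\hbar$-linear, commute with $\partial$, and are derivations of all the products. For any space with an operator $\partial$, the symbol $\int$ denotes the projection to the cokernel of $\partial$.

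The central elements of a vertex algebra $\V$ form a supercommutative differential algebra, over which $\V$ is a module. For central $f,g$ one has
\begin{equation}\label{central}
(fa)_{(n)}(gb)=(-1)^{|a||g|}\sum_{k\geq0}\frac{\partial^kf}{k!}\,g\,(a_{(n+k)}b).
\end{equation}
This formula defines the base change of $\V$ along a homomorphism out of a central differential subalgebra. In particular, a vertex algebra in which $JR$ is central can be localized over $M$.

\begin{definition}
\begin{em}
Let $E$ be an algebraic Lie algebroid on $M$ with anchor $\rho$ and de Rham complex $\Omega_E=(\bigwedge_RE^*,d)$. It is {\bf symplectic} if it is given a closed nondegenerate form $\omega\in\Omega^2_E$.
\end{em}
\end{definition}

Zariski locally $E^*$ has a {\em symplectic frame} $e^i$, in which $\omega=\frac12\omega_{ij}e^ie^j$ with constant $\omega_{ij}$. Repeated indices are summed. The inverse matrix $\pi^{ij}=\pi(e^i,e^j)$ defines a skew pairing $\pi$ on $E^*$. The associated Poisson bracket is $\{f,g\}=\pi(df,dg)$ \cite{NT}.

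For a supercommutative algebra $B$, let $JB$ be the differential algebra freely generated by $B$. The differential $d$ extends to $J\Omega_E$ so as to commute with $\partial$. The complex of {\bf local forms} is
$$
\ZZ=J\Omega_E/\partial J\Omega_E .
$$
The anchor gives a map $\rho^*:J\Omega_M\to J\Omega_E$, which we omit from the notation. Let $\iota$ be the odd derivation of $J\Omega_M$ with $\iota f=0$ and $\iota\,df=\partial f$ for $f\in R$. Then $d\iota+\iota d=\partial$. Hence the {\bf transgression}
$$
\tau:\Omega^{k+1}_M\to\ZZ^k,\qquad \tau(\eta)=\tint\iota\eta ,
$$
satisfies $d\tau=-\tau d$.

\begin{lemma}\label{forms}
\begin{enumerate}
\item Let $B$ be the free supercommutative $R$-algebra on a finitely generated projective supermodule. The kernel of $\partial$ on $JB$ is $\C$.
\item If $E=TM$ and $k\geq1$, then $(\zeta,\eta)\mapsto\int\zeta+\tau(\eta)$ induces an isomorphism
$$H^k(M,\C)\oplus H^{k+1}(M,\C)\to H^k(\ZZ).$$
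\end{enumerate}
\end{lemma}
{\em Proof}. (1) Choose \'etale coordinates and a local frame. If $u$ is not constant, let $v^{(m)}=\partial^mv$ be a variable of the highest order on which $u$ depends. The derivative of $\partial u$ with respect to $v^{(m+1)}$ equals the derivative of $u$ with respect to $v^{(m)}$, which is not zero.

(2) The complex $J\Omega_M$ is the de Rham complex of the arc space, and the weight grading is defined by a vector field on that space. By Cartan's formula the components $(J\Omega_M)_w$ of weight $w>0$ are acyclic. By (1), $\ZZ_w$ is then acyclic for $w\geq2$. We have $\ZZ_0=\Omega_M$. The exact sequence
$$
0\to\Omega_M/\C\stackrel{\partial}{\longrightarrow}(J\Omega_M)_1\to\ZZ_1\to0
$$
gives $H^k(\ZZ_1)\simeq H^{k+1}(\Omega_M)=H^{k+1}(M,\C)$. For closed $\eta$ we have $d\iota\eta=\partial\eta$, so this isomorphism takes $\tau(\eta)$ to $\eta$. $\Box$

\medskip

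Let $\V$ be a vertex algebra with a homomorphism from $JR$ to its centre. Put $\V^\bullet=J\Omega_E\otimes_{JR}\V$, graded by form degree. To an $R$-linear map $s:E^*\to\V$ we attach the element
$$
B_s=-\tint\omega_{ij}\,e^i\,s(e^j)\in\V^1/\partial\V^1 .
$$
The integrand does not depend on the frame.

\begin{lemma}\label{parts}
\begin{enumerate}
\item The map $s\mapsto B_s$ is a bijection from $\operatorname{Hom}_R(E^*,\V)$ onto $\V^1/\partial\V^1$.
\item Let $s$ be even, and let $c\in\V$ be even with $\partial c=0$. If $(B_s)_{(0)}B_s=-2\int c\,\omega$, then
$$s(\alpha)_{(k)}s(\beta)=\delta_{k0}\,c\,\pi(\alpha,\beta),\qquad k\geq0 .$$
\end{enumerate}
\end{lemma}
{\em Proof}. Surjectivity in (1) is integration by parts. Locally $\V^\bullet$ is the tensor product of $\V$ with the exterior algebra on the elements $\partial^me^i$. The variational derivatives
$$
\frac{\delta}{\delta e^j}=\sum_m(-\partial)^m\frac{\partial}{\partial(\partial^me^j)}
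$$
vanish on $\partial\V^\bullet$. Put $s_i=\omega_{ij}s(e^j)$. Then $\delta B_s/\delta e^j=-s_j$, which proves injectivity.

By (\ref{central}),
$$
(B_s)_{(0)}B_s=\int\sum_k\frac{\partial^ke^i}{k!}\,e^l\,(s_{i\,(k)}s_l).$$
By the skew-symmetry axiom, the variational derivative of this expression with respect to $e^j$ is
$$-2\sum_k\frac{\partial^ke^i}{k!}\,(s_{i\,(k)}s_j).$$
That of $-2\int c\,\omega$ is $2c\,e^i\omega_{ij}$. Thus $s_{i\,(k)}s_j=-\delta_{k0}\,c\,\omega_{ij}$, which is the assertion (2). $\Box$

\subsection{The Weyl bundle}

Let $\Lambda$ be the exterior algebra of a finitely generated projective $R$-module.

\begin{definition}
\begin{em}
The {\bf chiral Weyl bundle} $\W_\Lambda$ is the vertex algebra over $\C[\hbar]$ generated by a central copy of $J\Lambda$ and by even elements $y(\alpha)$, depending $R$-linearly on $\alpha\in E^*$, subject to
\begin{equation}\label{ope}
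y(\alpha)_{(k)}y(\beta)=\delta_{k0}\,\hbar\,\pi(\alpha,\beta),\qquad k\geq0 .
\end{equation}
\end{em}
\end{definition}

This construction commutes with localization. In a symplectic frame put $y^i=y(e^i)$. Comparing universal properties, we see that locally $\W_\Lambda$ is the tensor product of $J\Lambda$ with the $\beta\gamma$ vertex algebra $\C[\hbar][\partial^my^i]$. Hence $\W_\Lambda$ has no $\hbar$-torsion, and
$$
\W_\Lambda/\hbar=J(\Lambda\otimes_RS_RE^*).
$$
We give $J\Lambda$ {\em degree} $0$, the elements $\partial^my(\alpha)$ degree $1$, and $\hbar$ degree $2$. All products are additive in this degree. The word ``degree'' without qualification will always refer to it, and a hat will denote the product of the homogeneous components.

For $a\in\W_\Lambda$ the derivation $\ad a=\hbar^{-1}a_{(0)}$ depends only on $\int a$. It makes
$$\LL_\Lambda=\W_\Lambda/\partial\W_\Lambda$$
a Lie superalgebra, with a bracket of degree $-2$. If $\hbar a=\partial b$, then $b$ is constant modulo $\hbar$ by Lemma \ref{forms}(1), so $a$ is a total derivative. Thus $\LL_\Lambda$ has no $\hbar$-torsion. The natural map $(J\Lambda/\partial J\Lambda)[\hbar]\to\LL_\Lambda$ is injective modulo $\hbar$, hence injective. We call the elements of its image {\em scalars}.

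As before, put $\W^\bullet_\Lambda=J\Omega_E\otimes_{JR}\W_\Lambda=\W_{\Omega_E\otimes\Lambda}$, and define $\LL^\bullet_\Lambda$ accordingly. When $\Lambda=R$ we omit the subscript. Set
$$
A_1=B_y=-\tint\omega_{ij}e^iy^j\in\LL^1 .
$$
By (\ref{central}) and (\ref{ope}),
\begin{equation}\label{A1}
\ad A_1=-\delta,\qquad \tfrac12[A_1,A_1]=-\tint\omega ,
\end{equation}
where $\delta$ is the odd derivation that vanishes on $J\Omega_E$ and $J\Lambda$ and sends $y(\alpha)$ to $\alpha\in\Omega^1_E$.

\begin{lemma}\label{koszul}
With the differential $\delta$, the complexes $\W^\bullet_\Lambda/\hbar$, $\W^\bullet_\Lambda$ and $\LL^\bullet_\Lambda$ are acyclic in positive form degree. Their zeroth cohomology groups are $J\Lambda$, $J\Lambda[\hbar]$ and the scalars of $\LL_\Lambda$, respectively.
\end{lemma}
{\em Proof}. On $\W^\bullet_\Lambda/\hbar$ consider the odd $J\Lambda$-linear derivation $\delta^*$ with $\delta^*\alpha=y(\alpha)$ and $\delta^*y(\alpha)=0$. The operator $\delta\delta^*+\delta^*\delta$ multiplies a monomial by the number of its factors $\partial^m\alpha$ and $\partial^my(\alpha)$. Both derivations commute with $\partial$. This proves the assertions modulo $\hbar$. The complexes $\W^\bullet_\Lambda$ and $\LL^\bullet_\Lambda$ have no $\hbar$-torsion, so the lemma follows by induction on the degree. $\Box$

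\begin{lemma}\label{inner}
Every $J\Lambda$-linear derivation of $\W_\Lambda$ of degree $k$ is equal to $\ad a$ for some $a\in\LL_\Lambda$ of degree $k+2$. One has $\ad a=0$ if and only if $a$ is a scalar.
\end{lemma}
{\em Proof}. Extend such a derivation $D$ to $\W^\bullet_\Lambda$, linearly over $J\Omega_E$. By Lemma \ref{parts}(1), $D$ is determined by $DA_1$. Applying $D$ to the second identity in (\ref{A1}) gives $\delta(DA_1)=0$. By Lemma \ref{koszul}, $DA_1=[a,A_1]$ for some $a\in\LL_\Lambda$, and so $D=\ad a$. In the same way, $\ad a=0$ is equivalent to $\delta a=0$. $\Box$

\medskip

We shall apply this lemma to $\W^\bullet$ itself, taking for $\Lambda$ a second copy of $\Omega_E$. The scalars of $\LL^\bullet$ are $\ZZ[\hbar]$.

\subsection{The curvature of a linear connection}

Since $M$ is affine, the vector bundle $E^*$ has an algebraic connection. Averaging it with its dual, we get a connection $\nabla$ preserving $\pi$. We {\bf fix} $\nabla$ for the rest of the paper. In a symplectic frame write
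$$
\nabla e^i=-\Gamma^i_j\otimes e^j,\qquad F=d\Gamma+\Gamma^2,\qquad p=\tr(F^2)\in\Omega^4_M .
$$
The closed form $p$ represents a nonzero multiple of $ch_2(E)$. As $c_1(E)=0$, we have $ch_2(E)=-c_2(E)$.

For a constant matrix $X\in\mathfrak{sp}$ put $q(X)=\frac12(\omega X)_{ij}\,y^iy^j$. Wick's formula gives
\begin{equation}\label{wick}
[q(X)_\lambda y^i]=-\hbar X^i_jy^j,\qquad
[q(X)_\lambda q(Y)]=\hbar\,q([X,Y])-\frac{\hbar^2}{2}\lambda\tr(XY).
\end{equation}
Extend $q$ linearly over $J\Omega_E$. The local derivations $d+\ad q(\Gamma)$ act as $d$ on $J\Omega_E$ and as the connection on the generators $y(\alpha)$. They therefore glue to a derivation of $\W^\bullet$, which we again denote by $\nabla$.

\begin{proposition}\label{anomaly}
There is an element $\RR\in\LL^2$ of degree $2$ such that
$$
\nabla^2=\ad\RR,\qquad \nabla\RR=-\frac\hbar4\,\tau(p).
$$
\end{proposition}
{\em Proof}.

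\medskip
1. {\bf Construction of $\RR$.}
By (\ref{central}), the product $y(\alpha)y(\beta)$ is $R$-linear in $\beta$, while
$$
y(f\alpha)\,y(\beta)=f\big(y(\alpha)y(\beta)\big)+\hbar\,(\partial f)\,\pi(\alpha,\beta).
$$
The operator $\nabla_\partial=\iota\nabla:E^*\to JR\otimes_RE^*$ satisfies $\nabla_\partial(f\alpha)=f\nabla_\partial\alpha+(\partial f)\alpha$. Hence
$$
N(\alpha,\beta)=y(\alpha)y(\beta)-\hbar\,\pi(\nabla_\partial\alpha,\beta)
$$
is $R$-bilinear, and
$$
\RR=\tfrac12\tint(\omega F)_{ij}\,N(e^i,e^j)
$$
is globally defined. In a symplectic frame $N(e^i,e^j)=y^iy^j+\hbar(\iota\Gamma)^i_k\pi^{kj}$, so that
\begin{equation}\label{Rglobal}
\RR=\tint q(F)+\frac\hbar2\tint\tr(F\,\iota\Gamma).
\end{equation}
Both $\nabla^2$ and $\ad\RR$ vanish on $J\Omega_E$ and send $y^i$ to $-F^i_jy^j$. They are therefore equal.

\medskip
2. {\bf The defect of the Bianchi identity.}
The operator $\partial$ is injective in positive form degree, so local primitives with respect to $\partial$ glue. An identity in $\LL^3$ can thus be checked locally.

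Put $\gamma=\int q(\Gamma)$ and $\RR_{\rm loc}=d\gamma+\frac12[\gamma,\gamma]$. The Bianchi identity of a differential graded Lie algebra gives $\nabla\RR_{\rm loc}=0$. By (\ref{central}) and (\ref{wick}),
$$
\RR_{\rm loc}=\tint q(F)-\frac\hbar4\tint\tr\big((\partial\Gamma)\Gamma\big).
$$
Subtracting this from (\ref{Rglobal}), we get
\begin{equation}\label{defect}
\nabla\RR=\frac\hbar4\int d\Big(2\tr(F\,\iota\Gamma)+\tr\big((\partial\Gamma)\Gamma\big)\Big).
\end{equation}
We have $dF+[\Gamma,F]=0$ and $d\iota\Gamma+[\Gamma,\iota\Gamma]=\partial\Gamma-\iota F$. Therefore
$$
2\,d\tr(F\,\iota\Gamma)=2\tr(F\,\partial\Gamma)-\iota p .
$$
Integrating by parts and using $\tr(\Gamma^2\partial\Gamma)=\frac13\partial\tr(\Gamma^3)$, we also find
$$
\tint d\tr\big((\partial\Gamma)\Gamma\big)=-2\tint\tr(d\Gamma\,\partial\Gamma)=-2\tint\tr(F\,\partial\Gamma).
$$
So the right hand side of (\ref{defect}) is $-\frac\hbar4\int\iota p$. $\Box$

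\section{Chiral deformations associated to symplectic Lie algebroids}\label{fedosov}

\subsection{Fedosov connections}

For $A\in\hat\LL^1$ put
$$
D_A=\nabla+\ad A,\qquad \Theta(A)=\RR+\nabla A+\tfrac12[A,A].
$$
By Proposition \ref{anomaly} and the Jacobi identity,
\begin{equation}\label{bianchi}
D_A^2=\ad\Theta(A),\qquad D_A\Theta(A)=\nabla\RR=-\frac\hbar4\tau(p).
\end{equation}

\begin{definition}
\begin{em}
A {\bf Fedosov connection} is an element $A=A_1+A_2+\cdots$ of $\hat\LL^1$, with $A_1=B_y$ and $A_k$ of degree $k$, such that $D_A^2=0$. By Lemma \ref{inner} this means that $\Theta(A)$ is a scalar. We call
$$\theta(A)=-\Theta(A)\in\ZZ^2[[\hbar]]$$
the {\bf curvature} of $A$.
\end{em}
\end{definition}

By (\ref{A1}) and (\ref{bianchi}), every curvature belongs to the set
$$
\mathcal P=\Big\{\theta\in\tint\omega+\hbar\,\ZZ^2[[\hbar]]\ \Big|\ d\theta=\frac\hbar4\,\tau(p)\Big\}.
$$

Let $u\in\hat\LL^0$ have degree $\geq3$. The {\em gauge transformation} $A\mapsto A^u$ is the time one map of the equation $\dot A=-D_Au$. Along this flow $\dot D_A=[\ad u,D_A]$ and $\dot\Theta=-D_A^2u=[u,\Theta]$. Hence
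$$
D_{A^u}=e^{\ad u}D_Ae^{-\ad u},\qquad\Theta(A^u)=e^{\ad u}\Theta(A).
$$
In particular, gauge transformations take Fedosov connections to Fedosov connections with the same curvature. If $u$ has degree $k+1$, then $A^u=A+\delta u$ modulo degree $>k$.

\subsection{Fedosov construction}

\begin{theorem}\label{construction}
Every $\theta\in\mathcal P$ is the curvature of a Fedosov connection. For any Fedosov connection $A$, the space
$$
V_A=\ker\big(D_A:\hat\W^0\to\hat\W^1\big)
$$
is a chiral deformation of $M$. Up to isomorphism it depends only on the class of $\theta(A)$ in $\mathcal P/\hbar\,d\ZZ^1[[\hbar]]$.
\end{theorem}
{\em Proof}.

\medskip
1. {\bf Construction of the connection.}
For any $A=A_1+A_2+\cdots$ put $\Xi=\Theta(A)+\theta$. This element has degree $\geq1$. By (\ref{bianchi}) and the definition of $\mathcal P$,
$$D_A\Xi=0 .$$
Let $\Xi_k$ be the lowest component of $\Xi$. Since $D_A+\delta$ does not lower the degree, $\delta\Xi_k=0$. By Lemma \ref{koszul}, $\Xi_k=\delta a$ with $a\in\LL^1$ of degree $k+1$. Replacing $A$ by $A+a$ changes $\Xi$ by $-\delta a$ plus terms of degree $>k$. Starting from $A=A_1$ and iterating, we obtain in the limit a connection with $\Xi=0$.

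\medskip
2. {\bf The flat sections.}
Consider $\hat\W^\bullet$ and $\hat\W^\bullet/\hbar$ with the differential $D_A$. The filtration by degree is complete, and the leading term of $D_A$ is $-\delta$. By Lemma \ref{koszul} both complexes are acyclic in positive form degree. Moreover, the projection $\sigma:\hat\W^0\to JR$ to degree zero identifies $H^0(\hat\W^\bullet/\hbar)$ with $JR$. Since $H^1(\hat\W^\bullet)=0$, it induces an isomorphism
$$
\sigma:V_A/\hbar V_A\stackrel{\sim}{\longrightarrow}JR .
$$

As $D_A$ is a derivation, $V_A$ is closed under $\partial$ and all products. The map $\sigma$ respects these operations. The module $V_A$ is the kernel of an $\hbar$-linear map of topologically free modules, so it is topologically free.

A flat section of degree $\geq1$ is killed by $\sigma$, so it lies in $\hbar V_A$. By induction, a flat section of degree $\geq2N$ lies in $\hbar^NV_A$. Thus $V_A/\hbar^NV_A$ is a quotient of a subalgebra of the vertex algebra $\W^0/(\text{degree}\geq2N)$, and is itself a vertex algebra.

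\medskip
3. {\bf The classical limit.}
A flat section lifting $f\in R$ has the form
$$\tilde f=f+y(df)+(\text{degree}\geq2).$$
For $n\geq0$, relation (\ref{ope}) gives
$$
\tilde f_{(n)}\tilde g=\delta_{n0}\,\hbar\,\pi(df,dg)+(\text{degree}\geq3).
$$
So the induced Poisson vertex bracket on $JR$ has $\{f_\lambda g\}=\{f,g\}$. It is determined by these values, since $R$ generates $JR$. Hence $V_A$ is a chiral deformation.

\medskip
4. {\bf Dependence on the curvature.}
Adding a scalar $\hbar\beta$, $\beta\in\ZZ^1[[\hbar]]$, to $A$ does not change $D_A$, and changes $\theta(A)$ by $-\hbar\,d\beta$. So it is enough to compare connections $A$ and $A'$ with equal curvatures.

Let $a$, of degree $k\geq2$, be the lowest component of $A'-A$. Comparing the curvatures in degree $k-1$ gives $\delta a=0$. Hence $a=\delta u$ with $u$ of degree $k+1$, and $A^u$ agrees with $A'$ in degrees $\leq k$. We continue in this way. The product of the resulting automorphisms $e^{\ad u}$ converges, commutes with $\sigma$, and conjugates $D_A$ into $D_{A'}$. It restricts to an isomorphism $V_A\simeq V_{A'}$. $\Box$

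\bigskip
\noindent{\em Proof of Theorem \ref{algebroid}}. If $c_2(E)=0$, then $p=d\eta$ for some $\eta\in\Omega^3_M$. Since $d\tau=-\tau d$,
$$
\theta=\tint\omega-\frac\hbar4\,\tau(\eta)
$$
belongs to $\mathcal P$, and Theorem \ref{construction} gives a chiral deformation.

Give $\Omega_E$ and $y(\alpha)$ weight $0$, $\partial$ weight $1$, and $\hbar$ weight $-1$. Then $\nabla$, $\delta$, $A_1$, $\RR$, $\theta$ and the bracket all have weight zero. So in Step 1 we can choose $A$ of weight zero. Homogeneous elements of $JR$ then have flat lifts of the same weight, and each $V_A/\hbar^NV_A$ is the sum of its weight spaces. $\Box$

\section{Classification in the symplectic case}\label{classification}

In this section $E=TM$ and $\Omega=\Omega_M$.

\subsection{The jet bundle of a chiral deformation}

Let $V$ be any chiral deformation of $M$. For $f\in R$, let $\tilde f$ denote any lift to $V$. Put
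$$
\K=\varprojlim_N\ J\Omega\otimes_\C V/\hbar^NV .
$$
The de Rham differential of the first factor is a derivation $d$ of $\K$, the {\bf Grothendieck connection}. Reduction modulo $\hbar$ followed by multiplication gives a homomorphism $\K\to J\Omega$. Let $\m$ be its kernel, and let $I=\m/\hbar\K\subset J\Omega\otimes JR$ be the ideal of the diagonal.

Define $\mathcal F^r\subset\K$ to be the span of the elements
\begin{equation}\label{monomials}
\hbar^j\,a_{1(n_1)}\cdots a_{s(n_s)}b,\qquad a_i\in\m,\quad b\in\K,\quad n_i\in\mathbb Z,\quad 2j+s\geq r .
\end{equation}
Thus $\mathcal F^r=\K$ for $r\leq0$, and $\mathcal F^1=\m$. We call $\hat\K=\varprojlim\K/\mathcal F^r$ the {\bf jet bundle} of $V$.

\begin{proposition}\label{jets}
The filtration $\mathcal F$ is preserved by $\partial$ and satisfies
$$
\mathcal F^r{}_{(n)}\mathcal F^s\subset\mathcal F^{r+s}\quad(n\in\mathbb Z),\qquad
\mathcal F^r{}_{(n)}\mathcal F^s\subset\hbar\mathcal F^{r+s-2}\quad(n\geq0).
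$$
There is an isomorphism of graded vertex algebras $\W^\bullet\to\gr\K$ which is the identity on $J\Omega[\hbar]$ and sends $y(df)$ to the class of $1\otimes\tilde f-f\otimes1$.
\end{proposition}
{\em Proof}. Each $\mathcal F^r$ contains $\hbar^N\K$ for large $N$, so we may compute in the vertex algebras $\K/\hbar^N$. Since $\m$ is an ideal, $\partial$ preserves $\mathcal F^s$, and the commutator formula gives $\K_{(n)}\mathcal F^s\subset\mathcal F^s$. The first inclusion follows by induction on the length of the monomial (\ref{monomials}), using the formula for the modes of $a_{(m)}b$.

Consider the vertex algebra
$$
Q=\bigoplus_{r\geq0}\mathcal F^r/\hbar\mathcal F^{r-2}.
$$
It is generated by $Q_0=\K/\hbar$ and $Q_1=I$. The nonnegative products of these generators vanish, because $\K_{(n)}\K\subset\hbar\K$ for $n\geq0$. So $Q$ is commutative, which is the second inclusion. We get surjections of supercommutative algebras
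\begin{equation}\label{rees}
S_{\K/\hbar}(I)\longrightarrow Q\longrightarrow\bigoplus_{r\geq0}I^r .
\end{equation}

For an ideal locally generated by a regular sequence, the symmetric algebra coincides with the Rees algebra \cite{Mi}. This applies to the diagonal in the square of each finite jet scheme of $M$, since these schemes are smooth. The property passes to the direct limit and survives the flat base change $JR\to J\Omega$. So the composite (\ref{rees}) is an isomorphism, and hence both of its maps are isomorphisms. In particular
$$
\mathcal F^r\cap\hbar\K=\hbar\mathcal F^{r-2}.
$$
It follows that $\gr\K$, in which $\hbar$ has degree $2$, has no $\hbar$-torsion, and that
$$
\gr\K/\hbar=\bigoplus_rI^r/I^{r+1}=J(\Omega\otimes_RS_R\Omega^1)=\W^\bullet/\hbar .
$$

For $n\geq0$ we have
$$(1\otimes\tilde f)_{(n)}(1\otimes\tilde g)\equiv\delta_{n0}\,\hbar\,\{f,g\}\otimes1\pmod{\mathcal F^3}.$$
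So the $R$-linear map $\Omega^1\to I/I^2=\gr^1\K$ satisfies (\ref{ope}), and defines a graded homomorphism $\W^\bullet\to\gr\K$. This homomorphism is bijective modulo $\hbar$, and its target has no $\hbar$-torsion. It is therefore bijective. $\Box$

\begin{proposition}[Chiral Darboux theorem]\label{darboux}
The isomorphism of Proposition \ref{jets} lifts to a filtered isomorphism $\hat\W^\bullet\to\hat\K$, linear over $J\Omega[[\hbar]]$ and preserving form degree.
\end{proposition}
{\em Proof}. By Proposition \ref{jets}, $\hat\K$ has no $\hbar$-torsion, and $\hbar^{-1}a_{(0)}b$ defines a Lie bracket on $\hat\K/\partial\hat\K$. In form degree $k\geq1$ the operator $\partial$ is injective on $\gr\K$. So $\hat\K^k/\partial\hat\K^k$ is complete, with associated graded space $\LL^k$.

Choose $B\in\hat\K^1/\partial\hat\K^1$ with leading term $A_1$, and put
$$\Xi=\tfrac12[B,B]+\tint\omega .$$
By (\ref{A1}), $\Xi$ has filtration degree $\geq1$. The Jacobi identity gives $[B,\Xi]=0$, so the leading term of $\Xi$ is $\delta$-closed. By Lemma \ref{koszul} it equals $\delta a$ for some $a$ of degree $\geq2$. Adding a lift of $a$ to $B$ raises the filtration degree of $\Xi$. In the limit we obtain $B$ with $\Xi=0$.

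Now apply Lemma \ref{parts} to the vertex algebras
$$\K/\mathcal F^r=J\Omega\otimes_{JR}(\K^0/\mathcal F^r),$$
with $c=\hbar$, and pass to the limit over $r$. We get $B=B_s$ for an $R$-linear map $s:\Omega^1\to\mathcal F^1\hat\K^0$ which has leading term $y$ and satisfies (\ref{ope}). It defines a filtered homomorphism $\hat\W^\bullet\to\hat\K$. This induces the given isomorphism on associated graded spaces, so it is an isomorphism. $\Box$

\subsection{Global structure of chiral deformations}

\begin{theorem}\label{structure}
Every chiral deformation of a smooth affine symplectic variety is isomorphic to $V_A$ for some Fedosov connection $A$.
\end{theorem}
{\em Proof}. Use Proposition \ref{darboux} to transport the Grothendieck connection to a derivation $D$ of $\hat\W^\bullet$. Then $D^2=0$, and $D$ restricts to $d$ on $J\Omega$. By the Leibniz rule $d\mathcal F^r\subset\mathcal F^{r-1}$. Since
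$$d(1\otimes\tilde f-f\otimes1)=-df\otimes1,$$
the component of $D$ of degree $-1$ is $-\delta$.

The derivation $D-\nabla$ is $J\Omega$-linear. Applying Lemma \ref{inner} to its homogeneous components, we get $D=D_A$ for a Fedosov connection $A$. The map $v\mapsto1\otimes v$ is a homomorphism $V\to V_A$ which is the identity modulo $\hbar$. Hence it is an isomorphism. $\Box$

\subsection{The characteristic class}

\begin{theorem}\label{class}
Let $A$ and $A'$ be Fedosov connections. The deformations $V_A$ and $V_{A'}$ are isomorphic if and only if
$$\theta(A)-\theta(A')\in\hbar\,d\ZZ^1[[\hbar]].$$
\end{theorem}
{\em Proof}. The condition is sufficient by Theorem \ref{construction}.

For the converse, let $\K$ be built from $V_A$. Since $J\Omega$ is central, $\beta\otimes v\mapsto\beta v$ is a homomorphism $\K\to\hat\W^\bullet$. It intertwines $d$ with $D_A$. It takes $\m$ into degree $\geq1$, and hence $\mathcal F^r$ into degree $\geq r$. It takes $1\otimes\tilde f-f\otimes1$ to $y(df)$ plus terms of higher degree. So it extends to an isomorphism
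$$
\mu_A:\hat\K\stackrel{\sim}{\longrightarrow}\hat\W^\bullet ,
$$
whose associated graded map is inverse to that of Proposition \ref{jets}.

An isomorphism $V_A\to V_{A'}$ induces an isomorphism $\psi$ of jet bundles commuting with $d$. Then $\phi=\mu_{A'}\psi\mu_A^{-1}$ is a $J\Omega$-linear automorphism of $\hat\W^\bullet$. It preserves form degree, is the identity on the associated graded space, and conjugates $D_A$ into $D_{A'}$.

The logarithm of $\phi$ is a derivation that raises the degree. By Lemma \ref{inner}, $\phi=e^{\ad u}$ with $u\in\hat\LL^0$ of degree $\geq3$. Therefore $D_{A'}=D_{A^u}$. By the same lemma $A'-A^u$ is a scalar. It has degree $\geq2$, so it equals $\hbar\beta$ with $\beta\in\ZZ^1[[\hbar]]$. Thus $\theta(A')=\theta(A)-\hbar\,d\beta$. $\Box$

\begin{definition}
\begin{em}
The {\bf characteristic class} of a chiral deformation $V\simeq V_A$ is the class of $\theta(A)$ in $\mathcal P/\hbar\,d\ZZ^1[[\hbar]]$.
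\end{em}
\end{definition}

\noindent{\em Proof of Theorem \ref{main}}. By Theorems \ref{construction}, \ref{structure} and \ref{class}, the characteristic class is a bijection from the set of isomorphism classes onto $\mathcal P/\hbar\,d\ZZ^1[[\hbar]]$.

The set $\mathcal P$ is nonempty if and only if $\tau(p)$ is exact in $\ZZ$. By Lemma \ref{forms}(2) with $k=3$, this happens if and only if $p$ is exact, that is, $c_2(TM)=0$. This proves (1).

When $\mathcal P$ is nonempty, its quotient is a torsor under $\hbar H^2(\ZZ)[[\hbar]]$. By Lemma \ref{forms}(2) with $k=2$, the formula
$$
\theta=\tint\omega_\hbar-\frac\hbar4\,\tau(\eta_\hbar)
$$
identifies this quotient with the set of classes of pairs in (2). $\Box$

\section{Examples}\label{examples}

The three subsections below prove the three parts of Corollary \ref{cor}. Recall that $H^4(M,\C)=0$ when $M$ is affine of dimension at most three. On such varieties, and on affine spaces, Theorem \ref{algebroid} applies to every symplectic Lie algebroid.

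\subsection{Poisson surfaces}

Let $\Pi$ be a Poisson bivector on a smooth affine surface $M$. If $\Pi=0$, take $V=JR[[\hbar]]$. Otherwise let $\mathfrak a\subset R$ be the ideal of the divisor of zeros of $\Pi$. Choose $g\in R$ vanishing to order exactly one along each component of this divisor, and put
$$
E=\{v\in\operatorname{Der}R\mid v(g)\in\mathfrak a\}.
$$

The quotient $(\operatorname{Der}R)/E$ embeds in $R/\mathfrak a$, which has no embedded primes. Hence $E$ has depth two at every closed point, and is locally free of rank two. For the same reason, membership in $E$ can be tested at the generic points of the divisor.

At the generic point of a component of multiplicity $m$, take \'etale coordinates $(x,g)$. There $E$ has the basis $\partial_x$, $g^m\partial_g$, and $\Pi$ is a unit times $g^m\partial_x\wedge\partial_g$. So $E$ is closed under the bracket. Also $\Pi$ generates the line bundle $\bigwedge^2E$ in codimension one, and hence everywhere. Its inverse is a nondegenerate $2$-form on $E$, which is closed because $E$ has rank two. Theorem \ref{algebroid} applies.

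\subsection{Triangular $r$-matrices}

Let a finite-dimensional Lie algebra $\mathfrak g$ act on $M$, and let $r\in\bigwedge^2\mathfrak g$ satisfy the classical Yang--Baxter equation. The image of $r:\mathfrak g^*\to\mathfrak g$ is a subalgebra $\mathfrak g_r$, on which the inverse of $r$ is a nondegenerate $2$-cocycle \cite{Dr}. So the action algebroid $E=\mathfrak g_r\times M$ is symplectic, and it induces the Poisson structure defined by $r$. As a vector bundle $E$ is trivial. Theorem \ref{algebroid} therefore applies, whatever the topology of $M$.

\subsection{Calogero--Moser spaces}

The Calogero--Moser space is the smooth affine symplectic variety
$$
M_n=\{(X,Y,v,w)\in\mathfrak{gl}_n\times\mathfrak{gl}_n\times\C^n\times(\C^n)^*\mid[X,Y]+vw=1\}/GL_n .
$$
The action of $GL_n$ is free. Let $\mathcal T$ be the bundle on $M_n$ associated with $\C^n$. As $M_n$ is a Hamiltonian reduction, in $K$-theory
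$$
[TM_n]=\big(2[\operatorname{End}\mathcal T]+[\mathcal T]+[\mathcal T^*]\big)-2[\operatorname{End}\mathcal T]=[\mathcal T]+[\mathcal T^*].
$$
Therefore
$$c_2(TM_n)=2c_2(\mathcal T)-c_1(\mathcal T)^2 .$$

There is a diffeomorphism of $M_n$ with the Hilbert scheme of $n$ points in $\C^2$ that takes $\mathcal T$ to the tautological bundle \cite{Na,W}. The rational cohomology of the Hilbert scheme is generated by the Chern classes of this bundle, and its fourth Betti number is $2$ for $n\geq4$ \cite{ES,LS}. So $c_1(\mathcal T)^2$ and $c_2(\mathcal T)$ are linearly independent, and $c_2(TM_n)\neq0$. By Theorem \ref{main}, $M_n$ has no chiral deformation, graded or not. This is consistent with the construction for Hilbert schemes in \cite{AKMo}, which adds odd generators.

\end{document}
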